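\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{\operatorname{size}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\one}[1]{\mathbf{1}\left\{#1\right\}}

\begin{document}
\allowdisplaybreaks

\title{\bf Distributed voting with nearly centralized distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
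In a district-based election, each district sends a short report and the winner is chosen from these reports alone. When a report names a single alternative, this is known to increase the distortion considerably. For metric preferences, the best deterministic ordinal mechanism in the literature has distortion $11$, whereas $3$ is attainable without districts. We show that the loss vanishes if each district may report a few rankings. With one ranking per district, the optimal deterministic distortion is exactly $7$. With $\ell$ rankings it is $3+\ell^{-\Theta(1)}$, and our upper bound holds for all numbers of voters, alternatives and districts. If the final choice may be randomized, the distortion converges polynomially fast to the optimal distortion of centralized randomized rules, although the value of that constant is unknown. Our main tool is a compression theorem: any election with $m$ alternatives can be described by $O(m\log m)$ bits, the length of a constant number of ballots, while approximately preserving its restriction to every set of alternatives of bounded size.
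\end{abstract}

\section{Introduction}\label{sec:intro}

Many collective decisions are made in stages. States, member countries or departments consult their own members and pass a summary to a central body, which never sees the individual ballots. The form of the summary varies. In a winner-take-all system it is the name of one alternative. In the Eurovision Song Contest it is a ranked list. In a federal assembly it consists of the ballots of a small delegation.

\citet{FMV20} proposed to measure the cost of this arrangement by its \emph{distortion}, the worst-case factor by which the outcome falls short of the socially best alternative. They proved that electing one alternative per district makes the distortion much larger than in a centralized election. Later work reached the same conclusion for \emph{metric} preferences, where voters and alternatives are points in an unknown metric space and voters prefer nearby alternatives. There, a centralized deterministic rule can guarantee distortion $3$ \citep{GHS20}, while the published bounds for deterministic distributed mechanisms are $7$ from below and $11$ from above \citep{AFV22}.

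These results leave open whether the loss is caused by the districts themselves or by the very restricted form of their reports. This is the question we study:
\begin{center}
\emph{How much must a district report for distributed voting to be as good as centralized voting?}
\end{center}
It combines two directions raised by \citet{FMV20}: districts that output rankings, and metric preferences.

For the two rules studied in that paper, Range Voting and Plurality Voting, the answer is simple. Both add up one number per alternative, so a district can report rounded subtotals. This approach fails for metric preferences. Even the exact tallies of all pairwise comparisons do not allow deterministic distortion below $3.1128$ \citep{CRTW25}. The known rules with distortion $3$ match voters to one another across the whole electorate. They therefore need a district's opinions about the alternatives that are popular \emph{elsewhere}, and a district does not know which alternatives these are.

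\subsection{Our Setting and Contribution}

There are $n$ voters, partitioned into $k$ districts of arbitrary sizes, and $m$ alternatives. Each district sees only the rankings of its own voters and deterministically reports $\ell$ rankings. A central rule, which is deterministic or randomized, chooses the winner from the reports and the district sizes. There is a single round of communication.

Let $\rho$ be the optimal distortion of centralized randomized voting rules. Its value is not known; it lies between $2.1126$ \citep{CR22} and $2.1248$ \citep{CFHRWY26}. Our main result is the following.

\begin{quote}
\emph{For every $\eps>0$, a number of rankings per district that is polynomial in $1/\eps$, and independent of $n$, $m$ and $k$, suffices for distortion $3+\eps$ with a deterministic central rule and for distortion $\rho+\eps$ with a randomized one.}
\end{quote}

We begin in Section~\ref{sec:single} with a single ranking per district. We give a polynomial-time mechanism with distortion $7$ in every metric space. We also prove a lower bound of $3+4/\ell$ for deterministic mechanisms with $\ell$ rankings, so $7$ is optimal for $\ell=1$.

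Section~\ref{sec:compression} contains our main technical tool. We show that $O(m\log m)$ bits suffice to preserve, up to a small constant error, the preferences of a district over every set of alternatives of bounded size. This dependence on $m$ is optimal. A sample of actual ballots needs $\Omega(\log m)$ ballots for the same task. We start from such a sample and encode each ballot with only $O(m)$ bits, arranging that different ballots lose information about different pairs.

In Section~\ref{sec:main} we prove the main result. For randomized rules we use a general reduction, which assumes nothing about the structure of an optimal rule. Any future improvement of the upper bound on $\rho$ therefore carries over to districts. Table~\ref{tab:overview} summarizes the bounds.

In Section~\ref{sec:tiers} we consider hierarchies with $h$ tiers. With one ranking per report, the optimal deterministic distortion is exactly $2^{h+1}-1$. With a number of rankings polynomial in $h/\eps$, it is again at most $3+\eps$. We discuss limitations and open questions in Section~\ref{sec:future}.

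\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
report of a district & deterministic central rule & randomized central rule\\
\midrule
one alternative$^{*}$ & $[7,\,11]$ & $5$\\
one ranking & $7$ & --\\
$\ell$ rankings & $[3+4/\ell,\ 3+O(\ell^{-1/10})]$ & $[\rho,\ \rho+O(\ell^{-1/33})]$\\
all ballots$^{*}$ & $3$ & $\rho$\\
\bottomrule
\end{tabular}
\caption{Optimal metric distortion when districts use deterministic ordinal rules. Starred rows are from earlier work. The first row is due to \citet{AFV22} and \citet{AKNPS25}, for districts of equal size. In their model the elected alternatives also supply rankings of their own, so it is not a special case of ours.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

Distortion was introduced by \citet{PR06}, and its metric version by \citet{ABEPS18}, who proved the lower bound of $3$ for deterministic rules; see \citet{survey} for a survey. The matching upper bound is due to \citet{GHS20}, and a simpler rule was found by \citet{KK22}. \citet{CRWW24} first showed that $\rho<3$, and the best published upper bound is that of \citet{CFHRWY26}. We use the biased metrics of \citet{CR22} throughout.

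The unit-sum model of \citet{FMV20} was extended to randomized mechanisms by \citet{FV23}. For metric preferences, \citet{FV21} obtained a tight bound of $7$ on the line, and \citet{AFV22} treated general metrics. \citet{AKNPS25} showed that, as the number of districts grows, the optimal distortion is $5$ if only the second stage is randomized and $3$ if both stages are. In all of these papers a district elects one alternative.

Summaries of sub-electorates that determine the exact winner of a given rule are studied under the name of compilation complexity \citep{CLMR09}. The effect of short \emph{individual} ballots on distortion was analyzed by \citet{Kempe20} and \citet{MSW20}. \citet{BDW16} approximate maximin scores by storing a logarithmic number of sampled ballots, which takes $O(m\log^2 m)$ bits at constant accuracy. Our compression theorem saves a logarithmic factor over sampling, as \citet{IW17} did for Euclidean distances with different methods. Its proof uses an exchangeability argument of a kind familiar from learning with comparisons \citep{KLMZ17}, consistent sampling \citep{Broder97,KT02}, and multiplicative weights.

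The work closest to Section~\ref{sec:main} is that of \citet{CRTW25}. They showed that deterministic rules with access to the aggregate preferences over all sets of $t$ alternatives approach distortion $3$ as $t$ grows. Our deterministic central rule gives a short version of this fact that tolerates errors. We also borrow their idea of pruning the alternatives to a quasi-kernel. \citet{CGRW26} and \citet{JP26} replace lotteries by lotteries of small support; these results compress the output of a rule, while ours compress its input.

\section{Preliminaries}\label{sec:prelim}

All logarithms written $\log$ are to base $2$.

\subsection{District-based Elections}

An election consists of the following.
\begin{itemize}
\item A set $\calM$ of $m\ge2$ \emph{alternatives} and a set $\calN$ of $n$ \emph{voters}.
\item A partition $\calD$ of the voters into $k$ \emph{districts}. District $d$ has $n_d$ voters, and $d(i)$ is the district of voter $i$.
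\item A metric $\delta$ on $\calN\cup\calM$, in which distinct points may be at distance zero.
\item For each voter $i$, a strict ranking $\succ_i$ of $\calM$ that is \emph{consistent} with $\delta$: if $a\succ_i b$, then $\delta(i,a)\le\delta(i,b)$.
\end{itemize}
We write $a\succeq b$ if $a\succ b$ or $a=b$. For a ranking $\sigma$, we write $\succeq_\sigma$ for its order and $\tp(\sigma,S)$ for its first alternative in a nonempty set $S$.

A \emph{profile} is a probability distribution over rankings with rational probabilities. Equivalently, it is the distribution of the ranking of a random member of a finite electorate. If $P_d$ is the profile of district $d$, then the profile of the election is $P=\sum_d \frac{n_d}{n}P_d$.

\subsection{Mechanisms and Distortion}

\begin{definition}
An \emph{$\ell$-ranking mechanism} consists of two rules. The \emph{in-district rule} is deterministic and maps the rankings of the voters in a district to a multiset of $\ell$ rankings of $\calM$, called the \emph{report}. The \emph{central rule} maps the reports and the district sizes to a lottery over $\calM$. The mechanism is \emph{deterministic} if this lottery is always a single alternative.
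\end{definition}

The reported rankings need not be rankings of actual voters. The \emph{social cost} of an alternative is $\SC(a)=\frac1n\sum_{i}\delta(i,a)$. The \emph{distortion} of a mechanism is the least $\gamma$ such that its winner $w$ satisfies
\[
\E[\SC(w)]\le\gamma\cdot\min_{a\in\calM}\SC(a)
\]
in every election, for all $n$, $m$ and $k$.

The constant $\rho$ is the least $\gamma$ such that every profile has a lottery satisfying this inequality for all consistent metrics. We write $\rho=1+2\lambda$; since $\rho\le3$, we have $0\le\lambda\le1$. Elections with one district show that every mechanism has distortion at least $\rho$.

\subsection{Two Known Tools}

For a profile $P$, a nonempty set $T\subseteq\calM$, a function $x:T\to\mathbb{R}_{\ge0}$ and an alternative $a\in T$, define
\begin{align*}
C^T_P(x,a)&=\E_{\succ\sim P}\Big[\min\{x(b): b\in T,\ a\succeq b\}\Big],\\
R^T_P(x)&=\E_{\succ\sim P}\Big[\max\{x(b)-x(b'): b,b'\in T,\ b\succeq b'\}\Big].
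\end{align*}
We omit $T$ when $T=\calM$. Both quantities are nonnegative and linear in $P$. Directly from the definitions,
\begin{equation}\label{eq:basic}
x(a)\le C^T_P(x,a)+R^T_P(x).
\end{equation}
Moreover, if $a\in T\subseteq T'$ and $x$ is defined on $T'$, then
\begin{equation}\label{eq:monotone}
C^{T'}_P(x,a)\le C^T_P(x,a)\qquad\text{and}\qquad R^{T}_P(x)\le R^{T'}_P(x).
\end{equation}

\begin{lemma}[\citealp{CR22}]\label{lem:biased}
Let $P$ be the profile of an electorate and let $o\in\calM$.
\begin{itemize}
\item[\em (i)] If $\delta$ is a consistent metric and $x=\delta(o,\cdot)$, then $R_P(x)\le2\,\SC(o)$ and $\SC(a)-\SC(o)\le C_P(x,a)$ for every $a$.
\item[\em (ii)] For every $x\ge0$ with $x(o)=0$, there is a consistent metric with $R_P(x)=2\,\SC(o)$ and $\SC(a)-\SC(o)=C_P(x,a)$ for every $a$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that $a\succeq_i b$. Then $\delta(i,a)\le\delta(i,b)\le\delta(i,o)+x(b)$, and hence also $x(a)\le2\delta(i,o)+x(b)$. Averaging over the voters gives both inequalities.

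For (ii), let $c_i(a)$ and $r_i$ be the minimum and the maximum in the definitions above for the ranking $\succ_i$. Put $\delta(i,a)=r_i/2+c_i(a)$. These distances are consistent with $\succ_i$, and $c_i(o)=0$. For all voters $i,j$ we have $c_i(a)\le x(a)\le c_j(a)+r_j$. Thus $\delta(i,a)\le\delta(i,b)+\delta(j,b)+\delta(j,a)$ for all $a,b$, and shortest paths extend $\delta$ to a metric without changing these distances.
\end{proof}

\begin{lemma}[\citealp{GHS20,KK22}]\label{lem:veto}
For all rankings $\sigma_1,\dots,\sigma_n$ and every nonempty $S\subseteq\calM$, there are $w\in S$ and a permutation $\pi$ of $[n]$ such that $w\succeq_{\sigma_i}\tp(\sigma_{\pi(i)},S)$ for every $i$. Such a $w$ can be found in polynomial time.
\end{lemma}

We fix a way of choosing this $w$ and call it the \emph{veto winner} of $S$.

\subsection{An example}\label{subsec:example}

A district might try to report the ballots of a few well-chosen members. The following example shows that a bounded number of them cannot even reflect its pairwise tallies.

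Take a district with $2\ell$ voters. For every set $Y$ of $\ell$ voters, introduce alternatives $a_Y$ and $b_Y$, so that $m=2\binom{2\ell}{\ell}\le4^\ell$. All voters list these pairs in the same order. Within the pair of $Y$, the members of $Y$ prefer $a_Y$ and the other voters prefer $b_Y$. Whichever $\ell$ voters are chosen, they are unanimous on a pair on which the district is evenly split. Preserving all pairwise tallies within an error smaller than $1/2$ therefore requires $\Omega(\log m)$ actual ballots.

\section{A Single Ranking per District}\label{sec:single}

The \emph{veto ranking} of a list of rankings places the veto winner of $\calM$ first, the veto winner of the remaining alternatives second, and so on. Our first mechanism uses it at both stages.

\begin{definition}[Veto-of-Veto]
Each district reports the veto ranking of its voters. The central rule takes $n_d$ copies of the report of each district $d$, computes their veto ranking, and elects its first alternative.
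\end{definition}

Call a ranking $\sigma$ \emph{$\beta$-faithful} to a profile $P$ if, for every $x\ge0$ and all $a\succeq_\sigma b$,
\begin{equation}\label{eq:faithful}
C_P(x,a)\le x(b)+(\beta-1)R_P(x).
\end{equation}
By \eqref{eq:basic}, this implies
\begin{equation}\label{eq:faithful2}
x(a)\le x(b)+\beta R_P(x).
\end{equation}
The ranking of a single voter is $1$-faithful to her own profile.

\begin{lemma}\label{lem:double}
Partition an electorate into groups, and suppose that each group $d$ has a ranking $\sigma_d$ that is $\beta$-faithful to its profile $P_d$. Then the veto ranking $\sigma$ of the list with $n_d$ copies of each $\sigma_d$ is $2\beta$-faithful to the profile $P$ of the electorate.
\end{lemma}

\begin{proof}
Fix $x$ and $a\succeq_\sigma b$. The alternative $a$ is the veto winner of the set $S=\{a':a\succeq_\sigma a'\}$, which contains $b$. Put $t_i=\tp(\sigma_{d(i)},S)$ for each voter $i$, and let $\pi$ be the permutation of Lemma~\ref{lem:veto}. The ranking $\sigma_{d(i)}$ places $a$ weakly above $t_{\pi(i)}$, and $t_i$ weakly above $b$. Hence \eqref{eq:faithful} and \eqref{eq:faithful2} give
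\[
C_{P_{d(i)}}(x,a)\le x(t_{\pi(i)})+(\beta-1)R_{P_{d(i)}}(x)
\qquad\text{and}\qquad
x(t_i)\le x(b)+\beta R_{P_{d(i)}}(x).
\]
Average both inequalities over $i$. Since $\pi$ is a permutation, we obtain $C_P(x,a)\le x(b)+(2\beta-1)R_P(x)$.
\end{proof}

\begin{theorem}\label{thm:seven}
The distortion of Veto-of-Veto is at most $7$.
\end{theorem}

\begin{proof}
Let $o$ be an optimal alternative and $x=\delta(o,\cdot)$. If $w$ is first in a ranking that is $\beta$-faithful to $P$, then \eqref{eq:faithful} with $b=o$ and Lemma~\ref{lem:biased}(i) give
\begin{equation}\label{eq:topfaithful}
\SC(w)\le(2\beta-1)\,\SC(o).
\end{equation}
By Lemma~\ref{lem:double}, the reports are $2$-faithful to their districts and the final ranking is $4$-faithful to $P$.
\end{proof}

We next prove a lower bound for every $\ell$. For $\ell=1$ it matches Theorem~\ref{thm:seven}, and it coincides with the known bound for single representatives \citep{FV21}.

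\begin{theorem}\label{thm:lower}
Every deterministic $\ell$-ranking mechanism has distortion at least $3+4/\ell$, even with two alternatives on a line and districts of equal size.
\end{theorem}

\begin{proof}
Let the alternatives be $a$ and $b$, so that there are $\ell+1$ possible reports. Fix a district size $s$. For $j=0,\dots,s$, consider the district in which exactly the first $j$ voters prefer $a$. For each report $y$ made by one of these districts, let $l_y$ and $u_y$ be the smallest and the largest value of $j/s$ that produce $y$. Put $c=\frac{\ell}{2(\ell+1)}$.

We claim that for every $\theta\in[0,1]$ some report satisfies
\begin{equation}\label{eq:claim}
\theta l_y+(1-\theta)(1-u_y)\le c+1/s.
\end{equation}
By continuity we may assume that $0<\theta<1$. Suppose that \eqref{eq:claim} fails for all $y$. Number the reports so that $0=l_0<\dots<l_q$, where $q\le\ell$, and set $l_{q+1}=1+1/s$. For $0\le i\le q$, the fraction $l_{i+1}-1/s$ produces a report $y\le i$. For this report, $l_y\le l_i$ and $u_y\ge l_{i+1}-1/s$. Therefore $\theta l_i+(1-\theta)(1-l_{i+1})>c$.

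With $z=\theta/(1-\theta)$ and $A=1-c(1+z)$, this reads $l_{i+1}<A+zl_i$. The case $i=0$ shows that $A>0$. Iterating gives $1<A(1+\Sigma)$, where $\Sigma=z+\dots+z^\ell$. Rearranging,
\[
c<\frac{\Sigma}{(1+z)(1+\Sigma)}=\frac{\Sigma}{1+z^{\ell+1}+2\Sigma}.
\]
Since $z^i+z^{\ell+1-i}\le1+z^{\ell+1}$ for $1\le i\le\ell$, we have $1+z^{\ell+1}\ge2\Sigma/\ell$. The right-hand side is thus at most $c$, a contradiction. This proves the claim.

By the minimax theorem, there is a distribution over reports with $\E[l_y]\le c+1/s$ and $\E[1-u_y]\le c+1/s$. All the data are rational, so the distribution can be taken to be rational. Give the central rule a list of reports with these frequencies, all from districts of size $s$.

Suppose that it elects $a$. Realize each report $y$ by the district with fraction $l_y$. Then a fraction $f\le c+1/s$ of all voters prefer $a$. Place $a$ at $0$, these voters at $1$, and $b$ and the other voters at $2$. This gives $\SC(a)=2-f$ and $\SC(b)=f$. If the rule elects $b$, use the fractions $u_y$ and the symmetric placement. Letting $s\to\infty$ shows that the distortion is at least $2/c-1=3+4/\ell$.
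\end{proof}

\section{Compressing a District}\label{sec:compression}

For a set $F$ of ordered pairs of distinct alternatives, let $P(F)$ be the probability that a ranking drawn from $P$ satisfies $a\succ b$ for all $(a,b)\in F$.

\begin{definition}
Profiles $P$ and $Q$ are \emph{$(t,\eta)$-close} if $|P(F)-Q(F)|\le\eta$ for every $F$ whose pairs together involve at most $t$ alternatives.
\end{definition}

Closeness is preserved by taking mixtures with the same weights. Districts can therefore be summarized independently of each other.

\begin{theorem}\label{thm:compression}
For all $m,t\ge2$ and $0<\eta\le1$, there is a set of at most $2^B$ profiles, with
\[
B=O\big(t^6\eta^{-4}\,m\log m\big),
\]
such that every profile on $m$ alternatives is $(t,\eta)$-close to one of them.
\end{theorem}

For $\eta<1/2$, no profile is close to two different single-voter profiles. Hence $B\ge\log m!$ is necessary, and the dependence on $m$ is optimal.

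\subsection{Encoding One Ranking with Linearly Many Bits}

We first fix weights on the pairs of alternatives, and describe a ranking well enough to determine most of these pairs by weight.

A ranking orients the edges of any graph $H$ on the alternatives acyclically. We say that $H$ \emph{resolves} a pair $(a,b)$ for this ranking if $H$ contains a path from $a$ to $b$ that is monotone in the ranking. The orientation of $H$ then determines the order of $a$ and $b$. A pair $(a,a)$ is always resolved.

Let $\size(H)$ be the logarithm of the number of acyclic orientations of $H$. It is at most the number of edges, and it is subadditive under unions of graphs. We also need the standard bound
\begin{equation}\label{eq:orientations}
\size(H)\le |V|\log\Big(1+\frac{2|E|}{|V|}\Big)\qquad\text{for }H=(V,E).
\end{equation}
To see this, note that if two orientations have the same out-degrees, then the edges on which they differ form a union of directed cycles. An acyclic orientation is therefore determined by its out-degrees. There are at most $\prod_v(\deg v+1)$ of them, and \eqref{eq:orientations} follows from the AM--GM inequality.

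For nonnegative weights $\mu$ on $V\times V$, write $|\mu|$ for their total and $|\mu_a|=\sum_b\mu(a,b)$.

\begin{lemma}\label{lem:graph}
For every finite set $V$, all nonnegative weights $\mu$ on $V\times V$ and every integer $r\ge6$, there is a random graph $H$ on $V$ such that:
\begin{itemize}
\item[\em (i)] $\E[\size(H)]\le6r^2|V|$;
\item[\em (ii)] for every ranking of $V$, the expected weight of the pairs that $H$ does not resolve is at most $6|\mu|/r$.
\end{itemize}
\end{lemma}

The idea is to compare $a$ with a few random partners, called pivots. For a typical partner $b$, one of the pivots lies between $a$ and $b$, and it remains to compare that pivot with $b$. Doing this twice moves the problem to a much smaller set of alternatives.

\begin{proof}
We use induction on $|V|-r$. If $|V|\le r$, the complete graph resolves every pair and has size $\log(|V|!)\le r|V|$. Assume now that $|V|>r$.

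We use the following observation twice. Fix a ranking and an element $a$, and let $b,b_1,\dots,b_s$ be independent and identically distributed. Then
\begin{equation}\label{eq:pivot}
\Pr\big[b\ne a\text{ and no }b_j\text{ lies weakly between }a\text{ and }b\big]\le\frac{2}{s+1}.
\end{equation}
Indeed, in this event $b$ is the unique sample closest to $a$ on its side of $a$. At most two of the $s+1$ exchangeable samples have this property.

The construction below does not depend on the ranking. For the analysis, fix a ranking, and let $U(\nu)$ be the $\nu$-weight of the pairs that the final graph does not resolve. Loops are discarded throughout.

\paragraph{Step 1: heavy pairs.}
Let $K=2r^{11}$. For a pair of positive weight, put $q_a(b)=\mu(a,b)/|\mu_a|$. Call the pair \emph{heavy} if $q_a(b)\ge1/K$, and \emph{light} otherwise. Add every heavy pair to $H$ as an edge. There are at most $K|V|$ of them. By \eqref{eq:orientations}, they form a graph of size at most $|V|\log(1+4r^{11})\le r^2|V|$.

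\paragraph{Step 2: first pivots.}
Draw independent exponential random variables $Z_{j,b}$ of mean $1$, for $j\in[r]$ and $b\in V$. Let
\[
W=\Big\{b\in V:\ \min_j Z_{j,b}\le r^2/K\Big\},\qquad\text{so that}\qquad\E|W|\le\frac{r^3}{K}|V|=\frac{|V|}{2r^8}.
\]
For each $a$ that has a light pair $(a,b)$ and each $j\in[r]$, let $p_j(a)$ minimize $Z_{j,b}/q_a(b)$ over the $b$ for which $(a,b)$ is light. Add the edges $\{a,p_j(a)\}$. There are at most $r|V|$ of them.

Let $L_a$ be the sum of $q_a(b)$ over these $b$. For fixed $a$, the pivots $p_1(a),\dots,p_r(a)$ are independent, and each equals such a $b$ with probability $q_a(b)/L_a$. Each of the minima is exponentially distributed with rate $L_a$. If $p_j(a)\notin W$, then the corresponding minimum exceeds $r^2$, because light pairs have $q_a(b)<1/K$. This has probability at most $e^{-L_ar^2}$.

Call a light pair $(a,b)$ with $a\neq b$ \emph{lost} if some pivot of $a$ is outside $W$, or if no pivot of $a$ lies weakly between $a$ and $b$. By \eqref{eq:pivot} and the inequality $Le^{-Lr^2}\le r^{-2}$, the expected weight of the lost pairs is at most
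\[
\sum_a|\mu_a|\,L_a\Big(re^{-L_ar^2}+\frac{2}{r+1}\Big)\le\frac{3|\mu|}{r}.
\]
Define weights on $V\times W$ by
\[
\mu'(b,u)=\sum_{a:\,(a,b)\text{ light}}\ \sum_{j\in[r]}\mu(a,b)\,\one{p_j(a)=u}.
\]
Then $|\mu'|\le r|\mu|$. A light pair $(a,b)$ that is not lost is resolved whenever all pairs $(b,p_j(a))$ are resolved: take the edge from $a$ to a pivot between $a$ and $b$, and continue along a monotone path to $b$. Hence
\begin{equation}\label{eq:step2}
\E[U(\mu)]\le3|\mu|/r+\E[U(\mu')].
\end{equation}

\paragraph{Step 3: second pivots.}
For each $b$ with $|\mu'_b|>0$, draw $r^2$ independent pivots $p'_i(b)\in W$ from the distribution $\mu'(b,\cdot)/|\mu'_b|$. Add the edges $\{b,p'_i(b)\}$. There are at most $r^2|V|$ of them. Define weights on $W\times W$ by
\[
\mu''(u',u)=\sum_{b:\,|\mu'_b|>0}\ \sum_{i\in[r^2]}\mu'(b,u)\,\one{p'_i(b)=u'}.
\]
Then $|\mu''|=r^2|\mu'|\le r^3|\mu|$. A pair $(b,u)$ is resolved if some $p'_i(b)$ lies weakly between $b$ and $u$ and all pairs $(p'_i(b),u)$ are resolved. Applying \eqref{eq:pivot} conditionally on Step~2 gives
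\begin{equation}\label{eq:step3}
\E[U(\mu')]\le\frac{2r|\mu|}{r^2+1}+\E[U(\mu'')]\le2|\mu|/r+\E[U(\mu'')].
\end{equation}

\paragraph{Step 4: recursion.}
Since $|W|-r^5<|V|-r$, we may apply the induction hypothesis to $W$, $\mu''$ and $r^5$, conditionally on all previous choices. Add the resulting graph to $H$. Its expected size is at most $6r^{10}\,\E|W|\le3r^2|V|$, and
\[
\E[U(\mu'')]\le\frac{6r^3|\mu|}{r^5}\le\frac{|\mu|}{r}.
\]
Together with \eqref{eq:step2} and \eqref{eq:step3}, this proves (ii). The four steps give an expected size of at most $(r^2+r+r^2+3r^2)|V|\le6r^2|V|$, which proves (i).
\end{proof}

\begin{corollary}\label{cor:orders}
For all nonnegative weights $\mu$ on $\calM\times\calM$ and every integer $r\ge6$, there is a family $\mathcal{O}(\mu)$ of at most $2^{19r^2m}$ partial orders on $\calM$ with the following property. Every ranking extends some member of $\mathcal O(\mu)$ whose incomparable pairs have total weight at most $18|\mu|/r$.
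\end{corollary}

\begin{proof}
Fix a ranking. By Markov's inequality, with probability at least $1/3$ the graph of Lemma~\ref{lem:graph} has size at most $18r^2m$ and leaves weight at most $18|\mu|/r$ unresolved. Draw $3m^2$ independent copies of this graph. Since $m!\,(2/3)^{3m^2}<1$, there is an outcome in which every ranking is served in this way by some copy. Take the transitive closures of all acyclic orientations of the copies of size at most $18r^2m$. Their number is at most $3m^2\cdot2^{18r^2m}\le2^{19r^2m}$.
\end{proof}

\subsection{From Most Pairs to Every Pair}

A partial order shows which pairs it leaves open. We can therefore encode a list of rankings one at a time, and give more weight to the pairs that earlier members of the list have left open. These weights are determined by the earlier partial orders and cost no additional bits.

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
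Let $N=\lceil8t^2\eta^{-2}\log m\rceil$ and $r=\lceil52t^2/\eta\rceil$, and let $P$ be any profile.

\paragraph{Sampling.}
The definition of closeness involves at most $m^t2^{t^2}\le m^{2t^2}$ sets $F$. Draw $N$ independent rankings from $P$. By Hoeffding's inequality, the frequency of a given $F$ differs from $P(F)$ by more than $\eta/2$ with probability at most $2e^{-N\eta^2/2}\le2m^{-4t^2}$. Hence there are rankings $\sigma_1,\dots,\sigma_N$ in the support of $P$ whose profile is $(t,\eta/2)$-close to $P$. The same argument applies to every larger sample size.

\paragraph{Encoding.}
We choose partial orders $O_1,\dots,O_N$ in turn. For distinct $a$ and $b$, let $e_i(a,b)$ be the number of orders among $O_1,\dots,O_i$ in which $a$ and $b$ are incomparable. Put $\mu_i(a,b)=2^{e_i(a,b)}$ and $\mu_i(a,a)=0$. Let $O_i\in\mathcal O(\mu_{i-1})$ be the order that Corollary~\ref{cor:orders} provides for $\sigma_i$.

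Then $|\mu_0|\le m^2$ and $|\mu_i|\le(1+18/r)|\mu_{i-1}|$. For every pair, $2^{e_N(a,b)}\le m^2e^{18N/r}$, and so
\[
\frac{e_N(a,b)}{N}\le\frac{2\log m}{N}+\frac{26}{r}\le\frac{\eta}{t^2}.
\]

\paragraph{Decoding.}
Fix in advance a linear extension of each partial order on $\calM$. Let $\tau_i$ be the extension of $O_i$, and let $Q$ be the profile of $\tau_1,\dots,\tau_N$. The rankings $\sigma_i$ and $\tau_i$ agree on all pairs that are comparable in $O_i$. A set of at most $t$ alternatives contains at most $t^2/2$ unordered pairs. Thus $\sigma_i$ and $\tau_i$ differ on such a set for at most an $\eta/2$ fraction of the indices, and $Q$ is $(t,\eta)$-close to $P$.

Finally, fix the family $\mathcal O(\mu)$ in advance for each $\mu$. Since $\mu_{i-1}$ is determined by $O_1,\dots,O_{i-1}$, there are at most $2^{19r^2mN}$ possible sequences of partial orders as $P$ ranges over all profiles. The sequence determines $Q$, and $19r^2mN=O(t^6\eta^{-4}m\log m)$.
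\end{proof}

\begin{corollary}\label{cor:report}
There is an absolute constant $c_0$ such that the following holds for all $m,t\ge2$, $0<\eta\le1$ and $\ell\ge c_0t^6\eta^{-4}$. Every profile $P$ can be deterministically encoded as a multiset of $\ell$ rankings, from which a fixed decoding map recovers a profile that is $(t,\eta)$-close to $P$.
\end{corollary}

\begin{proof}
Suppose first that $m!\ge\ell^2$. The number of multisets of $\ell$ rankings is at least
\[
(m!/\ell)^\ell\ge(m!)^{\ell/2}\ge2^{(\ell m\log m)/4}.
\]
For large $c_0$ this is at least $2^B$, so the profiles of Theorem~\ref{thm:compression} can be assigned distinct multisets.

Suppose now that $m!<\ell^2$. Then $\log m\le2\log\ell\le4\sqrt\ell$, and so $\ell\ge8t^2\eta^{-2}\log m$ for large $c_0$. By the sampling step above, some multiset of $\ell$ rankings is itself $(t,\eta)$-close to $P$.
\end{proof}

\section{Approaching the Centralized Distortion}\label{sec:main}

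In this section every district uses the encoding of Corollary~\ref{cor:report}. The central rule decodes a profile $Q_d$ from each report and forms $Q=\sum_d\frac{n_d}{n}Q_d$. This profile is $(t,\eta)$-close to the true profile $P$.

The rankings in $Q$ need not be consistent with the true metric, so a guarantee for $Q$ does not automatically hold for $P$. We transfer guarantees through small sets of alternatives.

\begin{lemma}\label{lem:transfer}
Let $P$ and $Q$ be $(t,\eta)$-close, let $|T|\le t$, and let $x:T\to[0,X]$. Then, for every $a\in T$,
\[
|C^T_P(x,a)-C^T_Q(x,a)|\le\eta X\qquad\text{and}\qquad|R^T_P(x)-R^T_Q(x)|\le\eta X.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in[0,X]$. The minimum in the definition of $C$ exceeds $\theta$ if and only if $x(a)>\theta$ and $b\succ a$ for all $b\in T$ with $x(b)\le\theta$. The maximum in the definition of $R$ is at most $\theta$ if and only if $b'\succ b$ for all $b,b'\in T$ with $x(b)-x(b')>\theta$. The probabilities of each event under $P$ and $Q$ differ by at most $\eta$. Integrating over $\theta$ proves the lemma.
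\end{proof}

\subsection{Deterministic Central Rules}

We need the existence of small undominated sets, which goes back to \citet{JMW20}. \citet{CLRVW25} proved that, for every profile and every positive integer $s$, there is a nonempty set $S$ of at most $s$ alternatives such that each alternative outside $S$ is ranked above all of $S$ by at most a $9.8217/s$ fraction of the voters.

\begin{theorem}\label{thm:det}
For every $0<\eps\le1/6$, there is a deterministic $\ell$-ranking mechanism with $\ell=O(\eps^{-10})$ and distortion at most $3+24\eps$.
\end{theorem}

\begin{proof}
Let $s=\lceil10/\eps\rceil$, $t=s+1$ and $\eta=\eps$. The central rule chooses a set $S$ as above for the profile $Q$, and elects the veto winner $w$ of $S$ under $Q$.

Let $o$ be an optimal alternative. Put $X=\delta(o,w)$ and $x(a)=\min\{\delta(o,a),X\}$. Truncating at $X$ does not change $C_P(\cdot,w)$ and does not increase $R_P$. Thus Lemma~\ref{lem:biased}(i) gives
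\begin{equation}\label{eq:detcost}
\SC(w)-\SC(o)\le C_P(x,w)\qquad\text{and}\qquad R_P(x)\le2\,\SC(o).
\end{equation}

Let $T=S\cup\{o\}$. By Lemma~\ref{lem:veto},
\[
C^T_Q(x,w)\le\E_{\sigma\sim Q}\big[x(\tp(\sigma,S))\big].
\]
With probability at least $1-\eps$, the ranking $\sigma$ places $\tp(\sigma,S)$ weakly above $o$. In that case $x(\tp(\sigma,S))=x(\tp(\sigma,S))-x(o)$ is at most the maximum in the definition of $R^T_Q(x)$. Therefore $C^T_Q(x,w)\le R^T_Q(x)+\eps X$.

By \eqref{eq:monotone} and Lemma~\ref{lem:transfer}, it follows that $C_P(x,w)\le R_P(x)+3\eps X$. Moreover, $X=x(w)\le C_P(x,w)+R_P(x)$ by \eqref{eq:basic}. Hence
\[
C_P(x,w)\le\frac{1+3\eps}{1-3\eps}\,R_P(x)\le(1+12\eps)R_P(x),
\]
and \eqref{eq:detcost} completes the proof.
\end{proof}

The construction works for every sufficiently large $\ell$. Together with Theorem~\ref{thm:lower}, it shows that the optimal distortion of deterministic $\ell$-ranking mechanisms lies between $3+4/\ell$ and $3+O(\ell^{-1/10})$.

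\subsection{Randomized Central Rules}

For randomized rules, no explicit certificate like that of Lemma~\ref{lem:veto} is known to attain $\rho$. Instead, we use duality to show that a single lottery works for all profiles close to $Q$. Recall that $\rho=1+2\lambda$.

\begin{lemma}\label{lem:robust}
For every profile $Q$ and every nonempty $S\subseteq\calM$, there is a lottery $p$ on $S$ with the following property. If $P$ is $(t,\eta)$-close to $Q$ and $x:S\to[0,1]$ takes the value $0$ somewhere, then
\[
\E_{a\sim p}\big[C^S_P(x,a)\big]\le\lambda R^S_P(x)+2\eta+4\sqrt{(\ln t)/t}.
\]
\end{lemma}

\begin{proof}
Call a pair $\omega=(P,x)$ as in the statement a \emph{scenario}. For each scenario, fix a zero $o(\omega)$ of $x$ and put
\[
G(\omega,a)=C^S_P(x,a)-\lambda R^S_P(x)\in[-1,1].
\]
Each scenario imposes a closed condition on $p$. By compactness, it suffices to satisfy any finite set of them. By the minimax theorem, it then suffices to show that for every finitely supported distribution over scenarios, some $a\in S$ has
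\[
\overline G(a):=\E_\omega[G(\omega,a)]\le2\eta+4\sqrt{(\ln t)/t}.
\]

Draw independent scenarios $\omega_i=(P_i,x_i)$ for $i\in[t]$. Let $o_i=o(\omega_i)$ and $T=\{o_1,\dots,o_t\}$. Restrict $Q$ to $T$, and take a lottery $q$ on $T$ with distortion at most $\rho$ for this smaller profile. Every $x_i$ has a zero in $T$, so Lemma~\ref{lem:biased}(ii) gives
\[
\E_{a\sim q}\big[C^T_Q(x_i,a)\big]\le\lambda R^T_Q(x_i)\qquad\text{for all }i\in[t].
\]
(If $|T|=1$, both sides are zero.) By Lemma~\ref{lem:transfer}, \eqref{eq:monotone} and $\lambda\le1$, we obtain $\E_{a\sim q}[G(\omega_i,a)]\le2\eta$ for all $i$. Thus, for every outcome of the sampling, there is $j\in[t]$ with
\begin{equation}\label{eq:empirical}
\sum_{i\in[t]}G(\omega_i,o_j)\le2\eta t.
\end{equation}

Now fix $j$ and condition on $\omega_j$. The values $G(\omega_i,o_j)$ for $i\ne j$ are independent and have mean $\overline G(o_j)$. By Hoeffding's inequality,
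\begin{equation}\label{eq:general}
\sum_{i\ne j}\big(\overline G(o_j)-G(\omega_i,o_j)\big)\le2\sqrt{t\ln t}
\end{equation}
fails with probability at most $t^{-2}$. Hence there is an outcome in which \eqref{eq:general} holds for all $j$. In this outcome, choose $j$ as in \eqref{eq:empirical}. The term $i=j$, omitted from \eqref{eq:general}, is at most $2$. Therefore
\[
t\,\overline G(o_j)\le2\eta t+2\sqrt{t\ln t}+2\le2\eta t+4\sqrt{t\ln t},
\]
as required.
\end{proof}

The error in Lemma~\ref{lem:robust} is additive, and it scales with the largest value of $x$. To make it multiplicative, we first discard alternatives that could be very far from the optimum. We use the theorem of \citet{CL74} that every finite digraph has a \emph{quasi-kernel}: a set of vertices with no arcs between them, from which every vertex can be reached by a directed path of length at most two.

\begin{theorem}\label{thm:rand}
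For every $0<\eps\le1/4$, there is an $\ell$-ranking mechanism with $\ell=O(\eps^{-33})$ and distortion at most $(\rho+24\eps)(1+8\eps)^2=\rho+O(\eps)$.
\end{theorem}

\begin{proof}
Let $\eta=\eps^2$, and choose $t=O(\eps^{-4}\log(1/\eps))$ with $t\ge2$ and $(\ln t)/t\le\eps^4$. Then $t^6\eta^{-4}=O(\eps^{-33})$. The central rule draws an arc from $a$ to $b$ whenever at least a $1-\eps$ fraction of $Q$ prefers $a$ to $b$. It takes a quasi-kernel $S$ of this digraph and returns the lottery $p$ of Lemma~\ref{lem:robust}.

\paragraph{The set $S$ contains a nearly optimal alternative.}
Consider an arc from $a$ to $b$. At least a $1-2\eps\ge1/2$ fraction of the actual voters prefer $a$ to $b$. Each such voter $i$ has $\delta(a,b)\le2\delta(i,b)$, so $\delta(a,b)\le4\,\SC(b)$. Only the remaining voters can be farther from $a$ than from $b$, and by at most $\delta(a,b)$. Hence $\SC(a)\le(1+8\eps)\SC(b)$. It follows that some $o\in S$ satisfies
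\begin{equation}\label{eq:kernel}
\SC(o)\le(1+8\eps)^2\min_{a\in\calM}\SC(a).
\end{equation}

\paragraph{The lottery is good compared with $o$.}
Let $x=\delta(o,\cdot)$. For $a\in S\setminus\{o\}$ there is no arc from $o$ to $a$, so at least an $\eps-\eta\ge\eps/2$ fraction of the actual voters prefer $a$ to $o$. Thus $R^S_P(x)\ge\frac\eps2x(a)$. In other words, $x$ is bounded on $S$ by $X=2R^S_P(x)/\eps$.

If $X>0$, applying Lemma~\ref{lem:robust} to $x/X$ gives
\[
\E_{a\sim p}\big[C^S_P(x,a)\big]\le\lambda R^S_P(x)+6\eps^2X=(\lambda+12\eps)R^S_P(x).
\]
If $X=0$, the same inequality is trivial. By \eqref{eq:monotone} and Lemma~\ref{lem:biased}(i), we conclude that $\E_{a\sim p}[\SC(a)]\le(\rho+24\eps)\SC(o)$. Together with \eqref{eq:kernel}, this proves the theorem.
\end{proof}

\section{Elections with Several Tiers}\label{sec:tiers}

Districts are often grouped into regions, and regions into larger units. In an election with $h$ \emph{tiers}, the voters are the units of tier $0$, each unit of tier $j$ is a union of units of tier $j-1$, and the whole electorate is the only unit of tier $h$. Every unit of tier $j\ge1$ sees only the reports and sizes of its immediate subunits, and applies a rule that may depend on $j$. Voters report their rankings, intermediate units deterministically report $\ell$ rankings, and the top unit chooses the winner. The previous sections treat $h=2$.

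\begin{theorem}\label{thm:tiers}
Consider elections with $h$ tiers.
\begin{itemize}
\item[\em (i)] For $\ell=1$, the optimal distortion of deterministic mechanisms is exactly $2^{h+1}-1$.
\item[\em (ii)] For every $0<\eps\le1$, distortion $3+\eps$ is attainable deterministically with $\ell=O(h^4\eps^{-10})$, and distortion $\rho+\eps$ is attainable with a randomized top unit and $\ell=O(h^4\eps^{-33})$.
\end{itemize}
\end{theorem}

\begin{proof}
We treat the two parts separately.

\paragraph{Part (i).}
For the upper bound, let every unit compute the veto ranking of the reports of its subunits, weighted by their sizes. By Lemma~\ref{lem:double}, the ranking of the top unit is $2^h$-faithful. By \eqref{eq:topfaithful}, electing its first alternative gives distortion at most $2^{h+1}-1$.

For the lower bound, take two alternatives $a$ and $b$, and let every unit have $s$ subunits. Let $A_j$ and $B_j$ be the outputs of a unit of tier $j$ whose voters all prefer $a$ and all prefer $b$, respectively. If the distortion is finite, then $A_h=a$ and $B_h=b$. Hence $A_j\ne B_j$ for every $j$, and these are the only two possible outputs at tier $j$.

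We construct, for each $j$, two units of tier $j$. The first outputs $A_j$, and a fraction $u_j$ of its voters prefer $a$. The second outputs $B_j$, and a fraction $v_j$ of its voters prefer $b$. We start with $u_0=v_0=1$. At tier $j+1$, change the reports of the subunits from $B_j$ to $A_j$ one at a time. For some $i$, the output is $B_{j+1}$ after $i$ changes and $A_{j+1}$ after $i+1$ changes. Realizing these two lists of reports by the units already constructed and by unanimous units gives
\[
u_{j+1}=\frac{i+1}{s}\,u_j\qquad\text{and}\qquad v_{j+1}=\frac{s-i}{s}\,v_j.
\]
Since $(i+1)(s-i)\le(s+1)^2/4$, we get $\min\{u_h,v_h\}\le2^{-h}(1+1/s)^h$. So the mechanism sometimes elects an alternative that is preferred by at most this fraction $f$ of the voters. The placement in the proof of Theorem~\ref{thm:lower} gives distortion at least $2/f-1$, which tends to $2^{h+1}-1$ as $s\to\infty$.

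\paragraph{Part (ii).}
Every intermediate unit decodes the reports of its subunits, forms their weighted mixture, and encodes it by Corollary~\ref{cor:report} with parameters $t$ and $\eta/h$. Errors add across tiers, so the top unit obtains a profile that is $(t,\eta)$-close to the true one. It then applies the central rule of Theorem~\ref{thm:det} or Theorem~\ref{thm:rand}, with $\eps$ scaled by a constant.
\end{proof}

\section{Conclusion and Possible Extensions}\label{sec:future}

For metric preferences, the worst-case loss from voting in districts can be made arbitrarily small. Each district needs to communicate only as much as a constant number of individual voters, however many voters and alternatives there are and however the districts are drawn.

We have not determined the rate of convergence. Our deterministic bounds match at $\ell=1$, but for large $\ell$ the excess over $3$ is only known to lie between $4/\ell$ and $O(\ell^{-1/10})$. We did not try to optimize the exponents, and it would be interesting to know whether $3+4/\ell$ is the exact answer. Our reduction for randomized rules also does not determine $\rho$.

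Veto-of-Veto runs in polynomial time, and its reports are meaningful rankings. For the mechanisms of Section~\ref{sec:main} we claim no bound on the running time, and when $m$ is large the reported rankings serve as a code. By the sampling step of Theorem~\ref{thm:compression}, the code can be avoided if each district instead reports $\mathrm{poly}(1/\eps)\log m$ ballots of actual voters. The example of Section~\ref{subsec:example} shows that this many are needed to preserve pairwise tallies, but not that they are needed for distortion $3+\eps$.

Finally, one can ask the same question for randomized ordinal rules in the unit-sum model of \citet{FMV20}. Does a constant number of rankings per district suffice to attain the optimal centralized distortion there, up to a constant factor?

\begin{thebibliography}{99}

\bibitem[Abam et al.(2025)]{AKNPS25}
M.~A. Abam, D.~Kareshki, M.~Nilipour, M.~H. Paydar, and M.~Seddighin.
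Tight bounds on the distortion of randomized and deterministic distributed voting.
arXiv:2509.17134, 2025.

\bibitem[Anshelevich et al.(2018)]{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem[Anshelevich et al.(2021)]{survey}
E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A. Voudouris.
Distortion in social choice problems: The first 15 years and beyond.
In \emph{IJCAI}, 2021.

\bibitem[Anshelevich et al.(2022)]{AFV22}
E.~Anshelevich, A.~Filos-Ratsikas, and A.~A. Voudouris.
The distortion of distributed metric social choice.
\emph{Artificial Intelligence}, 308, 2022.

\bibitem[Bhattacharyya et al.(2016)]{BDW16}
A.~Bhattacharyya, P.~Dey, and D.~P. Woodruff.
An optimal algorithm for $\ell_1$-heavy hitters in insertion streams and related problems.
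In \emph{PODS}, 2016.

\bibitem[Broder(1997)]{Broder97}
A.~Z. Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[Cai et al.(2026a)]{CFHRWY26}
Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye.
Stable voting rules on the edge of optimal metric distortion.
arXiv:2609.08259, 2026.

\bibitem[Cai et al.(2026b)]{CGRW26}
Z.~Cai, D.~D. Gao, P.~Ramakrishnan, and K.~Wang.
Distortion of metric voting with bounded randomness.
arXiv:2602.08871, 2026.

\bibitem[Charikar and Ramakrishnan(2022)]{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
In \emph{SODA}, 2022.

\bibitem[Charikar et al.(2024)]{CRWW24}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier.
In \emph{SODA}, 2024.

\bibitem[Charikar et al.(2025a)]{CLRVW25}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
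Six candidates suffice to win a voter majority.
In \emph{STOC}, 2025.

\bibitem[Charikar et al.(2025b)]{CRTW25}
M.~Charikar, P.~Ramakrishnan, Z.~Tan, and K.~Wang.
Metric distortion for tournament voting and beyond.
In \emph{EC}, 2025.

\bibitem[Chevaleyre et al.(2009)]{CLMR09}
Y.~Chevaleyre, J.~Lang, N.~Maudet, and G.~Ravilly-Abadie.
Compiling the votes of a subelectorate.
In \emph{IJCAI}, 2009.

\bibitem[Chv\'atal and Lov\'asz(1974)]{CL74}
V.~Chv\'atal and L.~Lov\'asz.
Every directed graph has a semi-kernel.
In \emph{Hypergraph Seminar}, Lecture Notes in Mathematics 411, 1974.

\bibitem[Filos-Ratsikas et al.(2020)]{FMV20}
A.~Filos-Ratsikas, E.~Micha, and A.~A. Voudouris.
The distortion of distributed voting.
\emph{Artificial Intelligence}, 286, 2020.

\bibitem[Filos-Ratsikas and Voudouris(2021)]{FV21}
A.~Filos-Ratsikas and A.~A. Voudouris.
Approximate mechanism design for distributed facility location.
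In \emph{SAGT}, 2021.

\bibitem[Filos-Ratsikas and Voudouris(2023)]{FV23}
A.~Filos-Ratsikas and A.~A. Voudouris.
Revisiting the distortion of distributed voting.
arXiv:2301.03279, 2023.

\bibitem[Gkatzelis et al.(2020)]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{FOCS}, 2020.

\bibitem[Indyk and Wagner(2017)]{IW17}
P.~Indyk and T.~Wagner.
Near-optimal (Euclidean) metric compression.
In \emph{SODA}, 2017.

\bibitem[Jia and Peng(2026)]{JP26}
J.~Jia and B.~Peng.
Robust lottery compression for metric voting: A transfer principle for bounded randomness.
arXiv:2608.26854, 2026.

\bibitem[Jiang et al.(2020)]{JMW20}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{STOC}, 2020.

\bibitem[Kane et al.(2017)]{KLMZ17}
D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang.
Active classification with comparison queries.
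In \emph{FOCS}, 2017.

\bibitem[Kempe(2020)]{Kempe20}
D.~Kempe.
Communication, distortion, and randomness in metric voting.
In \emph{AAAI}, 2020.

\bibitem[Kizilkaya and Kempe(2022)]{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{IJCAI}, 2022.

\bibitem[Kleinberg and Tardos(2002)]{KT02}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields.
\emph{Journal of the ACM}, 49(5), 2002.

\bibitem[Mandal et al.(2020)]{MSW20}
D.~Mandal, N.~Shah, and D.~P. Woodruff.
Optimal communication-distortion tradeoff in voting.
In \emph{EC}, 2020.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents}, 2006.

\end{thebibliography}

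\end{document}
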